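# A short proof of stability for the automorphisms of free groups with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatcher and Wahl proved that the homology of the automorphism groups of free groups with boundaries is independent, in a range of degrees, of the rank and of the number of boundary circles and basepoints. We give a short proof with graphs and trees. It uses one highly connected complex, and it handles the boundary circles by the pigeonhole principle. The corresponding theorem for mapping class groups of 3-manifolds modulo twists follows from two group extensions.

## Introduction

Homological stability for $\operatorname{Aut}(F_n)$ can be proved with graphs alone [HV], [Be]. For the relative version, in which part of the graph is held fixed, the proofs we know pass through 3-manifolds. This paper gives a shorter proof that stays with graphs.

Take a connected graph of rank $n+k$ containing $s\ge1$ basepoints and $k$ circles, all disjoint. Let $A^s_{n,k}$ be the group of homotopy equivalences of the graph that fix the basepoints and circles pointwise, up to homotopy fixing them. One stabilizes by attaching at a basepoint a loop, an arc ending in a new circle, or an arc ending in a new basepoint.

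**Theorem A.** *For $k\ge0$, $s\ge1$ and $n\ge 2i+2$, the stabilization maps from $H_i(A^s_{n,k})$ to $H_i(A^s_{n+1,k})$, $H_i(A^s_{n,k+1})$ and $H_i(A^{s+1}_{n,k})$ are isomorphisms.*

There is a more general statement for 3-manifolds. Fix a compact connected orientable 3-manifold $N$, and let $M^s_{n,k}$ be its connected sum with $n$ copies of $S^1\times S^2$, $k$ solid tori and $s$ balls. Write $\operatorname{Diff}(M)$ for the orientation-preserving diffeomorphisms fixing $\partial M$, and $A(M)$ for the quotient of $\pi_0\operatorname{Diff}(M)$ by the twists along 2-spheres. Here one stabilizes by enlarging the manifold at a boundary sphere and extending by the identity.

**Theorem B.** *The conclusion of Theorem A holds with $A(M^s_{n,k})$ in place of $A^s_{n,k}$.*

Both theorems are due to Hatcher and Wahl. They appear in [HW1] with the range $n\ge3i+3$, a gap in the argument was filled in [HW2], and the range above was obtained in [HW3]. The proof in [HW1] develops a normal form for spheres and disks and then establishes the connectivity of a series of complexes, with complexes of disks for the boundary circles. The proof in [HW3], the simplest known to us, builds on the sphere results of [HW1].

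We make three simplifications. First, a sphere is replaced by a partition of a set, so that surgery becomes intersection of subsets and no normal form is needed. Second, the connectivity of our one complex is reduced to an elementary fact about finite graphs. Third, the circles need no complex at all. A graph of given rank has a bounded number of edges ending on a circle, so it misses one of many fixed arcs. Cutting the circle there reduces the problem to basepoints.

Several ingredients are borrowed. The contractibility in Theorem 1.1 is known from [CV], [HV], [GL], and our proof recasts Hatcher's sphere surgery [H] in terms of Dunwoody's nested sets [DD]. Proposition 1.2 is a form of a theorem of Bianchi [Bi, Theorem B] answering a question of Hatcher; see [JW] for circles. Our complex is the graph analogue of a complex of spheres with arcs in [HW3], and the idea of discarding small simplices in order to use joins comes from that paper. The spectral sequence argument is Quillen's, with degenerate simplices as in [HW1]. The cover used for the circles is of the kind introduced by Weiss in embedding calculus, and Theorem 4.1 parallels the fibre sequence of [BBS].

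Section 1 studies the poset of marked graphs, Section 2 proves the connectivity theorem, and Section 3 proves Theorem A. These sections use no 3-manifold topology. Section 4 deduces Theorem B from standard facts about diffeomorphisms. One of these depends on geometrization, which [HW1] avoided; it is used for the closed irreducible summands of $N$.

## 1 Marked graphs

Let $B$ be a nonempty CW complex with finitely many components, all aspherical. A *graph over $B$* is a space $X$ built from $B$ by attaching finitely many vertices and edges. The ends of edges that lie on $B$ are its *legs*. If $X$ is connected, its *genus* is the rank of the graph obtained by collapsing each component of $B$ to a point.

Let $A(X)$ be the group of homotopy equivalences of $X$ fixing $B$, up to homotopy rel $B$. Equivalently, it consists of those automorphisms of the groupoid of paths in $X$ with ends in $B$ that fix the paths in $B$. Collapsing and sliding edges shows that connected graphs of the same genus $g$ are equivalent rel $B$, so we also write $A_g(B)$. This group depends only on the homotopy type of $B$. When $B$ consists of $s$ points and $k$ circles, $A_n(B)=A^s_{n,k}$.

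Fix a connected $X$, with universal cover $\tilde X$ and deck group $\pi$. The preimage $\tilde B$ of $B$ has contractible components; let $V$ be the set of these components. A *$V$-tree* is a tree with a $\pi$-action whose vertex set contains the $\pi$-set $V$, subject to two conditions:

- $\pi$ acts freely, with finitely many orbits, on the unoriented edges and on the vertices outside $V$;
- the vertices outside $V$ have valence at least three.

A *marked graph* is a graph $Y$ over $B$ with an equivalence $Y\to X$ rel $B$. It is *reduced* if its vertices outside $B$ have valence at least three. In that case, pulling $\tilde X$ back to $Y$ and collapsing the components of $\tilde B$ gives a $V$-tree $T_Y$. Every $V$-tree arises in this way: replace the points of $V$ by the components of $\tilde B$, reattach the edges equivariantly, and divide by $\pi$.

An oriented edge $e$ of a $V$-tree has a *half-space* $V_e$, the set of points of $V$ on the side to which it points. Every vertex is within a bounded distance of $V$, so the valence condition implies that half-spaces are nonempty and that distinct oriented edges have distinct half-spaces. Two subsets $S,H\subset V$ *cross* if all four *corners* $S\cap H$, $S\setminus H$, $H\setminus S$, $V\setminus(S\cup H)$ are nonempty. Half-spaces of one tree never cross.

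We use Dunwoody's converse [DD, Section II.1]. Consider a family of nonempty proper subsets of $V$, closed under complements, with no two members crossing and only finitely many separating any two given points. It is the family of half-spaces of a canonically determined tree, equipped with a map from $V$ to its vertices, whose other vertices have valence at least three.

Let $K$ be the set of $V$-trees up to isomorphism, ordered by inclusion of their families of half-spaces. Thus $T\le T'$ when $T'$ collapses to $T$. A *cut* of $T$ is the $\pi$-orbit of a partition $\{V_e,V\setminus V_e\}$, so cuts of $T$ correspond to edges of $T/\pi$. A path with ends in $B$ lifts to a pair of points of $V$. It *meets* a cut once for each partition in the cut that separates this pair. In a marked graph, this counts how often a taut representative runs over the corresponding edge.

Let $w$ be a possibly empty set of pairs $(c,\gamma)$, with $c$ a cut and $\gamma$ a homotopy class of paths with ends in $B$. Let $K(w)\subset K$ consist of the trees $T$ such that, for each $(c,\gamma)\in w$, $c$ is a cut of $T$ and $\gamma$ meets no other cut of $T$. In particular $K(\varnothing)=K$.

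**Theorem 1.1.** *If $K(w)$ is nonempty, it is contractible.*

*Proof.* Fix $T_0\in K(w)$. For $S\subset V$, let $\mu(S)$ be the number of edges of $T_0$ whose half-spaces cross $S$. This number is unchanged by translation and by taking complements. We need two observations.

(a) *If $S=V_e$ for an edge $e$ of a $V$-tree $T$, then $\mu(S)$ is finite.* Choose an equivariant map $T_0\to T$ fixing $V$ and sending edges to edge paths. Only finitely many edges of $T_0$ run over $e$. Any edge outside the subtree they span has a side that maps to one side of $e$, so its half-space does not cross $S$.

(b) *If such an $S$ crosses a half-space $H$ of $T_0$, then $\mu(S\cap H)$ and $\mu(S\setminus H)$ are less than $\mu(S)$.* Let $H'$ be a half-space of $T_0$ that does not cross $S$. After passing to its complement, we may assume $H'$ lies on one side of $H$. Then $V\setminus H'$ meets both sides of $S$, so $H'$ lies on one side of $S$. Hence $H'$ lies in a corner and crosses no corner. Finally, $H$ crosses $S$ but crosses no corner.

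It suffices to contract each finite subposet $\mathcal F$ inside $K(w)$. Suppose a half-space of some tree in $\mathcal F$ crosses a half-space $H$ of $T_0$. By (a), with the roles of the trees exchanged, only finitely many such half-spaces cross $H$. Choose one, $S$, that is minimal under inclusion.

Let $T\in\mathcal F$ have an edge $e$ with $V_e=S$, ending at the vertex $v$. Replacing $H$ by its complement if necessary, assume $v\notin H$. If $f\ne\bar e$ is an edge leaving $v$, then $V_f\subsetneq S$, so $V_f$ does not cross $H$. Its complement meets both sides of $H$, so $V_f$ lies on one side of $H$. Let $D$ be the set of these $f$ with $V_f\subset H$. Their half-spaces have union $S\cap H$.

Pull the edges of $D$ off $v$ onto the end of a new edge. Then pull this new edge and $e$ off $v$ onto the end of a second new edge. This can be done equivariantly provided $D\cup\{\bar e\}$ is disjoint from its translate by each $h\neq1$ fixing $v$. If there is such an $h$, then $v\in V$, and $H$ and $hH$ come from distinct edges of $T_0$ pointing away from $v$ at the same distance. So $H\cap hH=\varnothing$. Every edge of $hD\cup\{h\bar e\}$ has a half-space meeting $hH$, and so is not in $D$. The same statement for $h^{-1}$ gives $\bar e\notin hD$, and $h\bar e\ne\bar e$. This proves the disjointness.

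After erasing vertices of valence two outside $V$, we obtain a $V$-tree $T'\geq T$. Its cuts are those of $T$ together with those of $S\cap H$ and $S\setminus H$. In $T'$ the edge $e$ ends at a trivalent vertex outside $V$, whose other two edges have half-spaces $S\cap H$ and $S\setminus H$. By (b), neither edge is a translate of $e$. Hence $e$ is not a loop in $T'/\pi$, and collapsing its orbit gives a $V$-tree $T''$.

Since $S$ and $H$ cross, neither belongs to a cut in $w$. So neither separates the ends of a lift of a path in $w$, and the same is true of their corners. Therefore $T',T''\in K(w)$.

Put $T'=T''=T$ when $S$ is not a half-space of $T$. The maps $T\mapsto T'$ and $T\mapsto T''$ preserve order, and $T\le T'\ge T''$. So we have deformed $\mathcal F$ into a finite poset in which the cut of $S$ is replaced by at most two cuts with smaller $\mu$. This lowers the sum of $3^\mu$ over the cuts that occur. After finitely many steps, $\mu$ vanishes on all of them.

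Now, for each $T\in\mathcal F$, the half-spaces of $T$ and $T_0$ together define a tree $T\vee T_0$. The action on its edges is free. An element $h\ne1$ fixing one of its vertices fixes a vertex of $T_0$, hence a point of $V$. It cannot fix two vertices, so that vertex is in $V$. Thus $T\vee T_0$ is a $V$-tree, and it lies in $K(w)$. The inequalities $T\le T\vee T_0\ge T_0$ contract $\mathcal F$. ∎

The theorem gives a classifying space for $A_g(B)$ in which the role of $B$ is visible. Let $\mathcal G$ be the category of finite connected pointed graphs whose other vertices have valence at least three, with collapses of forests as morphisms. Let $L(\Gamma)$ be the set of half-edges at the basepoint of $\Gamma$. Given a collapse $\Gamma\to\Gamma'$, follow an element of $L(\Gamma')$ through the collapsed forest until it reaches the basepoint of $\Gamma$. This defines a map $L(\Gamma')\to L(\Gamma)$, and so we can form
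$$\mathcal M(B)=\operatorname*{hocolim}_{\Gamma\in\mathcal G}\ B^{L(\Gamma)}.$$
A point of $B^{L(\Gamma)}$ defines a reduced graph over $B$: detach the half-edges from the basepoint and attach them at the given points. Let $\mathcal M_g(B)$ be the union of the components on which this graph is connected of genus $g$.

**Proposition 1.2.** *$\mathcal M_g(B)$ is a classifying space for $A_g(B)$, naturally with respect to attaching edges and to maps $B\to B'$ that are onto on components.*

*Proof.* Each $B^{L(\Gamma)}$ is equivalent to the nerve of its fundamental groupoid. By Thomason's theorem [T], $\mathcal M_g(B)$ is therefore equivalent to the nerve of the following category. The objects are the reduced connected graphs of genus $g$ over $B$. A morphism is a collapse followed by a slide of the legs along homotopy classes of paths in $B$. This category maps naturally to the groupoid of all connected graphs of genus $g$ and homotopy classes of equivalences rel $B$.

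The comma category over $X$ is the category of reduced marked graphs. We have seen that $Y\mapsto T_Y$ maps it onto $K^{\mathrm{op}}$. A collapse $T_Y\to T_{Y'}$ comes from exactly one morphism of marked graphs. Indeed, it determines the collapse of graphs, and each lifted leg must slide to its new position within one component of $\tilde B$, which is simply connected. The resulting morphism respects the markings because $\tilde X$ is contractible. So the comma category is equivalent to $K^{\mathrm{op}}$, which is contractible, and Quillen's Theorem A [Q] applies. ∎

## 2 The complex of handles

Fix points $a,b\in B$, possibly equal, and let $X$ have genus $g$. Consider a marked graph
$$Y=Y'\cup e_0\cup\dots\cup e_p,$$
where $Y'$ is a reduced connected graph over $B$ and each $e_j$ is an edge from $a$ to $b$. Each $e_j$ determines a *handle*: the pair consisting of its cut and its homotopy class as a path in $X$. Let $W$ be the simplicial complex whose simplices are the sets of handles arising in this way. The group $A(X)$ acts on $W$ by changing markings. The goal of this section is:

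**Theorem 2.1.** *For $d\ge0$, the complex $W$ is $d$-connected if $g\ge2d+3$.*

We first describe the action and prove a lemma about finite graphs.

**Lemma 2.2.** *$A(X)$ acts transitively on ordered $p$-simplices. Extension by the identity identifies $A(Y')$ with the stabilizer of the ordered simplex above.*

*Proof.* The graphs $Y'$ belonging to two ordered $p$-simplices have the same genus, so they are equivalent rel $B$. Extending an equivalence over the edges $e_j$ gives transitivity.

A path with ends in $B$ can be deformed into $Y'$ exactly when it meets none of the cuts of the $e_j$. So an element of the stabilizer restricts to an automorphism of the groupoid of paths in $Y'$, that is, to an element of $A(Y')$. Since it also fixes the paths $e_j$, it is the extension of this element by the identity. ∎

A set of edges in a connected graph $\Gamma$ is *nonseparating* if deleting it leaves $\Gamma$ connected. Let $I_m(\Gamma)$ be the poset of nonseparating sets with at least $m$ elements. The next lemma is a standard property of matroids.

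**Lemma 2.3.** *If $\Gamma$ is finite of rank $r$, then $I_m(\Gamma)$ is $(r-m-1)$-connected.*

*Proof.* If $m\le0$ there is a least element, and if $m>r$ the claim is vacuous. Otherwise choose a nonseparating edge $e$ and use induction on the number of edges. Let $I'$ consist of the $\sigma\in I_m(\Gamma)$ for which $\sigma\cup\{e\}$ is nonseparating. Adding $e$ deforms $I'$ to a copy of $I_{m-1}(\Gamma-e)$, so $I'$ is $(r-m-1)$-connected.

If $e$ is a loop, then $I'=I_m(\Gamma)$. If not, the sets omitting $e$ form $I_m(\Gamma/e)$, which is also $(r-m-1)$-connected. Every chain lies in $I'$ or in $I_m(\Gamma/e)$. Their intersection is $I_m(\Gamma-e)$, which is $(r-m-2)$-connected, and the result follows. ∎

We will apply Quillen's fibre lemma [Bj, Theorem 2] in the following form.

> **(F)** Let $F_x$, for $x$ in a poset $\mathcal P$, be an increasing family of $d$-connected subposets of another poset. Then the projection $\{(x,y): y\in F_x\}\to\mathcal P$ is an isomorphism on $\pi_j$ for $j\le d$.

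The lemma applies because the preimage of $\mathcal P_{\le x}$ deformation retracts to $F_x$. One consequence is that a poset is homotopy equivalent to its poset of intervals.

*Proof of Theorem 2.1.* Call a set of cuts of $T$ nonseparating if the corresponding edges of $T/\pi$ are. This does not depend on $T$, since it says that the tree having only these cuts has one orbit of vertices.

Let $w$ be a simplex of $W$ or the empty set. Let $\mathcal E(w)$ consist of the triples $(T,\tau,\sigma)$ such that

- $T\in K(w)$;
- $\tau\subset\sigma$ are nonseparating sets of cuts of $T$;
- $\tau$ contains the cuts of $w$ and has at least $d+2$ elements.

Order the triples by letting $T$ and $\tau$ increase and $\sigma$ decrease. The proof has three steps.

(1) *$\mathcal E(w)$ is $d$-connected.* For fixed $T$, delete the edges of $w$ from $T/\pi$ to get a connected graph $\Gamma$ of rank $g-|w|$. The pairs $(\tau,\sigma)$ are the intervals in a copy of $I_{d+2-|w|}(\Gamma)$. By Lemma 2.3 they form a $(g-d-3)$-connected poset, and $g-d-3\ge d$. This poset increases with $T$, and $K(w)$ is contractible by Theorem 1.1. Now apply (F).

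(2) *Each $\xi=(T,\tau,\sigma)\in\mathcal E(\varnothing)$ determines a $d$-connected subcomplex $W_\xi\subset W$, increasing with $\xi$.* For $c\in\tau$, consider the pairs $(c,\gamma)$ where $\gamma$ runs from $a$ to $b$, meets $c$ once, and meets no other cut in $\sigma$. Such pairs exist because $\sigma$ is nonseparating. Let $W_\xi$ be the join over $c\in\tau$ of these sets of pairs. It is a join of at least $d+2$ nonempty sets, so it is $d$-connected, and it clearly increases with $\xi$.

To see that $W_\xi\subset W$, take one of its simplices and a marked graph with tree $T$. Each chosen $\gamma$ consists of the edge belonging to $c$, preceded and followed by paths that avoid the edges of $\sigma$. Slide the ends of the edge along these paths to $a$ and $b$. The cuts in $\tau$ do not change, and the edge now represents $\gamma$. Do this for each vertex of the simplex and reduce the rest of the graph. The result exhibits a simplex of $W$.

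(3) *$W$ is $d$-connected.* Order the simplices $w$ of $W$ by reverse inclusion, and form the posets
$$\mathcal R=\{(\xi,w): w\text{ is a simplex of } W_\xi\},\qquad \mathcal R'=\{(\xi,w):\xi\in\mathcal E(w)\}.$$
By (1), (2) and (F), applied to the projection to $\mathcal E(\varnothing)$, the poset $\mathcal R$ is $d$-connected. By (1) and (F), the projection $\mathcal R'\to W$ is onto on $\pi_j$ for $j\le d$. Finally, $\mathcal R'\subset\mathcal R$: if $T\in K(w)$, each path in $w$ meets its own cut once and no other cut of $T$. So $\mathcal R'\to W$ factors through a $d$-connected poset, and $W$ is $d$-connected. ∎

## 3 Proof of stability

Theorem A is the case of the next result in which $B$ is a union of points and circles.

**Theorem 3.1.** *Let $X$ be a connected graph over $B$ of genus $g\ge2i+2$. Each of the following operations induces an isomorphism on $H_i(A(X))$:*

1. *attaching an edge with both ends in $B$;*
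2. *attaching an edge from $B$ to a new point, which is added to $B$;*
3. *attaching an edge from $B$ to a new circle, which is added to $B$.*

*The first operation also induces a surjection when $g=2i+1$.*

We will use a standard comparison principle.

> **(C)** Consider a map of fibrations over the same base, or of homotopy colimits over the same category. If it is an isomorphism on $H_q$ of the fibres or terms for all $q\le i$, then it is an isomorphism on $H_q$ of the total spaces for all $q\le i$.

Indeed, the spectral sequence of the pair shows that the relative homology vanishes through degree $i$. In degree $i+1$ it is generated by absolute classes from the fibres of the target, so the connecting map is zero.

*Proof of (1).* Let the edge run from $a$ to $b$. Let $X_g$ be obtained from a connected graph of genus zero by attaching $g$ such edges, and put $G_g=A(X_g)$. Since $X\simeq X_g$ rel $B$, the map in question is $G_g\to G_{g+1}$. We use induction on $i$, the case $i=0$ being clear.

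Let $W$ be the complex of handles of $X_{g+1}$. Compute its reduced homology with the augmented chain complex $C_*$ spanned by all tuples $(v_0,\dots,v_p)$ of vertices lying in a simplex, repetitions allowed. There is a spectral sequence with $E^1_{p,q}=H_q(G_{g+1};C_p)$ for $p\ge-1$. By Theorem 2.1, $E^\infty_{p,q}=0$ when $2(p+q)+2\le g$.

By Lemma 2.2, the orbit of a tuple is determined by its *pattern*, the partition of $\{0,\dots,p\}$ recording which entries are equal. A tuple with $r$ distinct entries has stabilizer $G_{g+1-r}$. All patterns together span an augmented chain complex $D_*$, which is acyclic because prefixing a new entry is a contraction. The map $C_*\to D_*$ induces a chain map
$$E^1_{*,q}\longrightarrow D_*\otimes H_q(G_{g+1}).$$
By Shapiro's lemma this is a sum of iterated stabilization maps. If $q<i$ and $p+2q+2\le g$, the induction hypothesis makes it bijective in degree $p$ and onto in degree $p+1$. Hence $E^2_{p,q}=0$ for these $p$ and $q$.

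When $g\ge2i+1$, this covers all terms with $q<i$ and $p+q=i$. So $E^1_{-1,i}$ can be killed only by
$$d^1\colon E^1_{0,i}=H_i(G_g)\longrightarrow H_i(G_{g+1})=E^1_{-1,i},$$
and the stabilization map is onto.

When $g\ge2i+2$, it also covers the terms with $q<i$ and $p+q=i+1$. The kernel of the stabilization map is then the image of $d^1\colon E^1_{1,i}\to E^1_{0,i}$. This differential is zero. The two faces of $(v,v)$ coincide, and the two faces of $(v,v')$ are exchanged by swapping two edges, which commutes with the stabilizer. ∎

*Proof of (2).* Let the edge run from $a\in B$ to the new point $b$, and consider
$$A_{g-1}(B\sqcup b)\xrightarrow{\ \alpha\ }A_g(B)\xrightarrow{\ \varepsilon\ }A_g(B\sqcup b).$$
Here $\varepsilon$ is the map in (2), and $\alpha$ is induced by identifying $b$ with $a$. The composite $\varepsilon\alpha$ is a map of type (1). To see this, attach an edge from $a$ to $b$ and slide all the other legs at $b$ along it to $a$.

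So $\varepsilon$ is onto on $H_i$ for $g\ge2i+2$. It is also injective on $H_i$, since forgetting $b$ is a left inverse. This proves (2), and together with (1) it gives:

> **($*$)** The map $\alpha$ is an isomorphism on $H_i$ when its source has genus at least $2i+2$. ∎

*Proof of (3).* Let $\kappa\colon B\sqcup S^1\to B\sqcup b$ collapse the circle. The map in (3) followed by $\kappa$ is the map in (2). So it suffices to show that $\kappa$ is injective on $H_i(\mathcal M_g(B\sqcup S^1))$.

The graphs in this space have at most $2(g+|\pi_0B|)$ legs. Choose a larger number $m$ of disjoint closed arcs in $S^1$. For a nonempty set $J$ of these arcs, let $B_J$ be $B\sqcup S^1$ with their interiors removed. Let $U_J\subset\mathcal M_g(B\sqcup S^1)$ be the subspace where all legs lie in $B_J$.

The legs of any one graph miss the interior of some arc. Thus for each $\Gamma$ that occurs, the subcomplexes $B_{\{j\}}^{L(\Gamma)}$ cover $(B\sqcup S^1)^{L(\Gamma)}$, and their intersections are the $B_J^{L(\Gamma)}$. Taking homotopy colimits gives
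$$\operatorname*{hocolim}_J U_J\simeq\mathcal M_g(B\sqcup S^1).$$

Now attach $m$ *spokes*, edges from a fixed point $a\in B$ to one point in each gap between the arcs. Do this to a graph in $U_J$ and remove the interiors of the arcs in $J$. The result is a graph over $B_J$ of genus $g+m+1-|J|$. It is connected, because each remaining piece of the circle is joined to $a$ by a spoke. So attaching the spokes is the composite of the first two maps in
$$\operatorname*{hocolim}_J U_J\longrightarrow \operatorname*{hocolim}_J\mathcal M_{g+m+1-|J|}(B_J)\xrightarrow{\ \lambda\ }\mathcal M_{g+m}(B\sqcup S^1)\xrightarrow{\ \kappa\ }\mathcal M_{g+m}(B\sqcup b).$$

On the term indexed by $J$, the map $\kappa\lambda$ collapses $|J|$ intervals to points and identifies these points one at a time. The genus is always at least $g+1$, so by ($*$) this is an isomorphism on $H_q$ for $q\le i$. The poset of sets $J$ is contractible, so (C) shows that $\kappa\lambda$ is an isomorphism on $H_i$.

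Suppose $x\in H_i(\mathcal M_g(B\sqcup S^1))$ has $\kappa_*x=0$. Since $\kappa$ commutes with attaching spokes, $x$ maps to zero at the right end of the display. It therefore maps to zero already in the second term. Hence attaching the spokes kills $x$, and $x=0$ by (1). ∎

We also recover the comparison with outer automorphisms made in [HW1]. Removing the last basepoint by a resolution is an idea taken from the treatment of closed surfaces in [RW].

**Corollary 3.2.** *The map $H_i(\operatorname{Aut}(F_n))\to H_i(\operatorname{Out}(F_n))$ is an isomorphism for $n\ge2i+2$.*

*Proof.* As $F_n$ has trivial centre, $A^{p+1}_{n,0}$ is the fibre product of $p+1$ copies of $\operatorname{Aut}(F_n)$ over $\operatorname{Out}(F_n)$. The classifying spaces of these groups form a simplicial space with realization $B\operatorname{Out}(F_n)$. The diagonal map from the constant simplicial space $B\operatorname{Aut}(F_n)$ is, in each degree, an iterate of operation (2). Apply (C). ∎

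## 4 Diffeomorphism groups

Let $M=M^s_{n,k}$ with $s\ge1$ and $n\ge2$. Write $M$ as a connected sum of $g\ge n$ copies of $S^1\times S^2$ and irreducible manifolds $Q_j\ne S^3$, the balls and solid tori among them. Put $Q=\bigsqcup Q_j$, and obtain $B$ from $Q$ by attaching cells of dimension at least three to make each component aspherical.

A connected graph $Y$ over $B$, with its legs at distinct interior points of $Q$, prescribes a connected sum $M(Y)$. Take $Q$ and a 3-sphere for each vertex outside $B$, and insert a tube $S^2\times I$ for each edge. Collapsing the tubes and the 3-spheres gives a map $M(Y)\to Y$ that is an isomorphism on $\pi_1$.

We have $M=M(X)$, where $X$ has one vertex outside $B$, with $g$ loops at it and one edge to each $Q_j$. Let $\Sigma$ consist of a sphere in each tube that does not lead to a ball. It splits $M$ into a punctured 3-sphere and once-punctured summands $Q_j^\circ$.

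Let $P$ consist of one point in each component of $\partial M$, and let $\Pi=\pi_1(M,P)=\pi_1(X,P)$ be the fundamental groupoid. Its automorphisms fixing $P$ form a group $\operatorname{Aut}(\Pi)$, which is also the group of self-equivalences of $X$ up to homotopy rel $P$. Define three further groups:

- $\Lambda$ is the image of $A(X)$ in $\operatorname{Aut}(\Pi)$;
- $Z$ is the product of the centres of the groups $\pi_1Q_j$ with $Q_j$ closed;
- $\Theta$ is the group of self-equivalences of $B$ induced by $\operatorname{Diff}(Q)$, up to homotopy rel $P$.

**Theorem 4.1.** *The action on $\Pi$ gives exact sequences*
$$1\to Z\to A(X)\to\Lambda\to1,\qquad 1\to\Lambda\to A(M)\to\Theta\to1,$$
*and the first is a central extension.*

We use the Poincaré conjecture and the following known facts. Diffeomorphisms and isotopies fix the boundary throughout.

(i) Homotopic systems of disjoint, homotopically nontrivial, pairwise nonhomotopic spheres in $M$ are isotopic [L, III.1.3 and V.4.2].

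(ii) The mapping class group of a punctured 3-sphere is generated by twists along its boundary spheres. This follows from Cerf's theorem [C].

(iii) If $Q_j$ has boundary, a diffeomorphism of $Q_j$ that is homotopic to the identity rel boundary is isotopic to it [Wa, Theorem 7.1].

(iv) If $Q_j$ is closed, a diffeomorphism of $Q_j^\circ$ acting trivially on $\pi_1$ is isotopic to a product of twists along spheres. This is the standard homotopy-implies-isotopy theorem resting on geometrization; it is recorded in [HW3, Proposition 2.1].

(v) Any diffeomorphism of $M$, after composition with slides, is isotopic to one preserving $\Sigma$ [M]. A *slide* drags a summand, or one end of a tube, around a loop.

*Proof of Theorem 4.1.* Twists along spheres act trivially on $\Pi$, so there is a homomorphism $\rho\colon A(M)\to\operatorname{Aut}(\Pi)$. We proceed in four steps.

(a) *$\rho$ is injective.* Suppose $f$ acts trivially on $\Pi$. Then it has a lift to the universal cover $\tilde M$ fixing the preimage $\tilde P$ of $P$.

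A class in $\pi_2M\cong H^1_c(\tilde M,\partial\tilde M)$ is determined by its values on paths between points of $\tilde P$. Indeed, if these values vanish, a cocycle representing it is $\delta u$ for a cochain $u$ vanishing on $\partial\tilde M$. Every point is within a bounded distance of $\tilde P$, so $u$ has compact support. It follows that $f$ acts trivially on $\pi_2M$.

By (i), we may assume $f$ preserves each sphere of $\Sigma$. It preserves their sides, since it fixes $\partial M$ and acts trivially on $H_1$. So we may assume $f$ is the identity on $\Sigma$. By (ii), modulo twists it is also the identity on the punctured 3-sphere, which contains a point of $P$. Its restriction $f_j$ to $Q_j^\circ$ then fixes the homotopy classes of all paths with ends on the boundary.

If $Q_j$ is closed, $f_j$ is a product of twists by (iv). Otherwise $Q_j$ is aspherical, so after the puncture is filled in, $f_j$ is homotopic to the identity rel boundary. By (iii), up to a twist, $f_j$ drags the puncture around a loop. This loop is trivial, because $f_j$ fixes the class of a path from the puncture to $\partial Q_j$. Thus $f$ is trivial in $A(M)$.

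(b) *The image of $\rho$ contains $\Lambda$.* By the proof of Proposition 1.2, every element of $A(X)$ is a composite of collapses, slides of legs, and their inverses. Each move $Y\to Y'$ is realized by a diffeomorphism $M(Y)\to M(Y')$ fixing the boundary. A collapse absorbs 3-sphere summands. A slide of legs is realized by an isotopy of $Q$, after pushing the paths into $Q$ and into general position.

(c) *The second sequence is exact.* Let $\iota\colon B\to X$ be the inclusion. Let $\mathcal H\subset\operatorname{Aut}(\Pi)$ consist of the $\phi$ such that $\phi\iota\simeq\iota\theta$ rel $P$ for some $\theta\in\Theta$. This $\theta$ is unique, because the groups of the closed summands are pairwise nonconjugate and $X$ retracts to each component of $B$. By homotopy extension, the kernel of the resulting homomorphism $\mathcal H\to\Theta$ is $\Lambda$.

A diffeomorphism preserving $\Sigma$ induces one of $Q$, so its image lies in $\mathcal H$. Every element of $\Theta$ arises in this way, since a diffeomorphism of $Q$ can be isotoped to permute the balls removed in forming $M$. The image of a slide lies in $\Lambda$: by general position, the slide fixes a graph in each $Q_j^\circ$ that contains $P\cap Q_j$ and carries $\pi_1Q_j$. So (v) and (b) show that the image of $\rho$ is $\mathcal H$. By (a), $A(M)\cong\mathcal H$.

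(d) *The first sequence is exact and central.* Choose a point $p_j$ in each closed $Q_j$, and a path $u_j$ from $P$ to $p_j$. An element of $A(X)$ is determined by its action on $\Pi$ and on the $u_j$. If it acts trivially on $\Pi$, it sends $u_j$ to $u_jz_j$ for a loop $z_j$ at $p_j$. It fixes both $\pi_1(Q_j,p_j)$ and its conjugate by $u_j$, so $z_j$ centralizes $\pi_1Q_j$. This group is a nontrivial free factor of $\pi_1X$, so $z_j$ lies in its centre.

Conversely, conjugating the groupoid $\pi_1(X,P\cup\{p_j\}_j)$ by a family $(z_j)\in Z$ fixes $\Pi$ and the paths in $B$. It therefore defines an element of the kernel. This element is central because $A(X)$ fixes each $z_j$. ∎

*Proof of Theorem B.* A ball is equivalent to a point and a solid torus to a circle. So the three stabilizations of $M$ change $X$ by the three operations of Theorem 3.1, compatibly with the actions on $\Pi$. They therefore induce maps between the extensions in Theorem 4.1.

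These maps are isomorphisms on $Z$, since no closed irreducible summand is added. They are isomorphisms on $\Theta$, since a diffeomorphism of a ball or solid torus fixing the boundary is homotopic to the identity rel boundary. As $g\ge n\ge2i+2$, Theorem 3.1 gives isomorphisms on $H_q(A(X))$ for all $q\le i$. Applying (C) in turn to the fibrations
$$BA(X)\to B\Lambda\to K(Z,2)\qquad\text{and}\qquad B\Lambda\to BA(M)\to B\Theta$$
gives the same for $\Lambda$ and then for $A(M)$. ∎
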